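\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bn}{\boldsymbol{n}}

\begin{document}

\title{Complete spin density matrix and decay amplitudes of high-spin particles from sequential decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The spin density matrix (SDM) of a resonance and its helicity amplitudes enter angular distributions as products, so that one is often fixed by a model in order to measure the other. It is proved that no model is needed if the decays of the daughters are observed. For a parity-conserving two-body decay with arbitrary integer spins and at least two independent amplitudes, any nonzero rank-2 polarization suffices to determine generic amplitudes and the complete SDM, up to one time reversal. In particular, the degrees of odd-rank polarization are measurable although no step of the decay violates parity. The parity of the resonance is also determined, and so is its spin, apart from one explicit ambiguity between spins 1 and 2. Closed formulas are given for decays to vector mesons, including $2^+\to J/\psi J/\psi$.
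\end{abstract}

The spin density matrix (SDM) carries the information that the production process leaves in the spin of a resonance~\cite{Fano,Leader}. It is measured through decay angular distributions, which also depend on the helicity amplitudes~\cite{JW,Chung}. Peng et al.~\cite{Peng} recently parameterized the spin-1 and spin-2 SDM and worked out several parity-conserving two-body decays. In their distributions the imaginary part of the SDM drops out (see also~\cite{ChungTrueman,ChenPeng}), and in channels with several amplitudes the real part generally requires an assumption on the decay. They suggested that sequential decays might allow both sets of parameters to be determined together.

Parts of this question have long been understood. Three-body final states can be sensitive to odd-rank polarization~\cite{BermanJacob}. For a decay with one spinless daughter, the joint angular moments factorize into production and decay terms, include odd ranks, and give spin-parity tests through their ratios~\cite{Chung}. For two vector daughters there are parity tests~\cite{ChangNelson,Trueman}, full distributions for collinear production with spin up to 2~\cite{Gao}, and a model-independent analysis that integrates out the polarization and separates four classes of $J^P$~\cite{Mikhasenko}. A simultaneous determination of polarization and amplitudes was demonstrated for the weak decay of a spin-1/2 baryon~\cite{Marangotto}. We extend the moment method of Ref.~\cite{Chung} to two daughters of arbitrary integer spin, where each moment generally mixes two products of amplitudes. We separate these products and find all parameter sets compatible with a given distribution. To our knowledge, such a uniqueness result has not been given before.

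Consider a resonance $R$ of integer spin $J$ and parity $\eta_R$. Its SDM is expanded in spherical tensor operators, and the degree of rank-$L$ polarization is defined, as in Refs.~\cite{Leader,Peng}:
\begin{equation}
\rho=\frac{1}{2J+1}\sum_{L=0}^{2J}\sum_M(2L+1)\,t^{L*}_M\,T^L_M,
\qquad
d_L^2=\frac{2L+1}{2J}\sum_M\left|t^L_M\right|^2 .
\label{eq:rho}
\end{equation}
The nonzero elements of $T^L_M$ lie on the diagonal $m-m'=M$. They are real Clebsch--Gordan coefficients with a reflection symmetry,
\begin{equation}
C^L_{mm'}=(J\,m'\,L\;m-m'\,|\,J\,m),\qquad
C^L_{-m',-m}=(-1)^{L+m-m'}C^L_{mm'} .
\label{eq:C}
\end{equation}
The time-reversed SDM, $\tilde\rho_{mm'}=(-1)^{m-m'}\rho_{-m',-m}$, therefore has multipoles $(-1)^Lt^L_M$. Nothing will be assumed about the production. If it conserves parity and the $y$-axis is normal to the production plane, then $\rho_{mm'}=(-1)^{m-m'}\rho_{-m,-m'}$. In that case $\tilde\rho=\rho^*$, and the even and odd ranks make up $\re\rho$ and $i\im\rho$, respectively.

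Let $R$ decay into two massive particles $D_1$ and $D_2$, with parities $\eta_{1,2}$ and integer spins $s_1\geq s_2\geq0$, $s_1\geq1$. The direction of $D_1$ in the rest frame of $R$ is $\bn=(\theta,\phi)$. Both daughters are described in the axes obtained by the rotation $(\phi,\theta,0)$. The amplitude $F_{ab}$ refers to spin projections $a$ and $b$ along $\bn$, i.e.\ to helicities $a$ and $-b$. It vanishes for $|a+b|>J$ and is normalized by $\sum|F_{ab}|^2=1$. Parity conservation gives~\cite{JW,Chung}
\begin{equation}
F_{-a,-b}=\eta F_{ab},\qquad \eta=\eta_R\eta_1\eta_2(-1)^{J-s_1-s_2},
\label{eq:parity}
\end{equation}
and for identical daughters one also has
\begin{equation}
F_{-b,-a}=(-1)^JF_{ab}.
\label{eq:bose}
\end{equation}
These relations force $F_{00}=0$ if $\eta=-1$. For identical daughters they also force $F_{a,-a}=0$ if $J$ is odd, and $F_{aa}=0$ if $(-1)^J\eta=-1$. Amplitudes connected by Eqs.~(\ref{eq:parity}) and (\ref{eq:bose}) will be called \emph{related}. The amplitudes with $a+b=n$ form \emph{sector} $n$. We write $\bar1$ for $-1$ in indices.

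Each daughter with nonzero spin decays in turn, emitting a particle in the direction $\bn_i=(\theta_i,\phi_i)$ in its rest frame. A daughter with SDM $Y$ gives the distribution $\Tr[Y\Gamma(\bn_i)]/4\pi$, where
\begin{equation}
\Gamma(\bn_i)=\sum_{l\ \rm even}(2l+1)\,\kappa_l\sum_m D^l_{m0}(\phi_i,\theta_i,0)\,T^l_m,\qquad \kappa_0=1 .
\label{eq:Gamma}
\end{equation}
Here $T^l_m$ refers to the spin $s$ of that daughter, and the constants $\kappa_l$ are assumed known and nonzero for all even $l\leq2s$. This holds for a decay into two spinless particles, where $\kappa_l=(s\,0\,l\,0|s\,0)$, and for the electromagnetic decay of a vector meson into light leptons, where $\kappa_2=1/\sqrt{10}$. For a spinless daughter $\Gamma=1$. With $\delta=a+b$ and $\delta'=a'+b'$, the normalized joint distribution is
\begin{equation}
W=\frac{2J+1}{(4\pi)^3}\sum_{aba'b'}F_{ab}\left[D^{J\dagger}\rho D^J\right]_{\delta\delta'}F^*_{a'b'}\;
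\Gamma^{(1)}_{a'a}(\bn_1)\,\Gamma^{(2)}_{b'b}(\bn_2),
\label{eq:W}
\end{equation}
where $D^J=D^J(\phi,\theta,0)$. It describes a single resonance and narrow daughters, without interference between different pairings of the final particles.

The content of $W$ can be extracted with the functions
\begin{equation}
\Psi_{aa'}(\bn_i)=\sum_{l\ \rm even}\frac{2l+1}{(2s+1)\kappa_l}\,(s\,a'\,l\;a-a'\,|\,s\,a)\,D^l_{a-a',0}(\phi_i,\theta_i,0).
\label{eq:Psi}
\end{equation}
Each rank of $\Gamma$ is Hermitian, so the orthogonality of the $D$-functions shows that the angular average of $\Tr[Y\Gamma]D^l_{m0}$ is $\kappa_l\Tr(YT^{l\dagger}_m)$. Hence $\Psi_{aa'}$ returns the even-rank part of any matrix $Y$:
\begin{equation}
\int\frac{d\bn_i}{4\pi}\,\Tr[Y\Gamma]\,\Psi_{aa'}=\frac12\left[Y_{aa'}+(-1)^{a-a'}Y_{-a',-a}\right].
\label{eq:even}
\end{equation}
For $\mu=\delta-\delta'$ and $|\mu|\leq L$, define the event averages
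\begin{equation}
H^L_M(ab;a'b')=\left\langle D^L_{M\mu}(\phi,\theta,0)\,\Psi^{(1)}_{aa'}(\bn_1)\,\Psi^{(2)}_{bb'}(\bn_2)\right\rangle ,
\label{eq:Hdef}
\end{equation}
which can be formed without knowing $J$. Eq.~(\ref{eq:rho}) implies
\begin{equation}
\left[D^{J\dagger}\rho D^J\right]_{\delta\delta'}=\frac{1}{2J+1}\sum_{LM}(2L+1)\,t^{L*}_M\,D^{L*}_{M\mu}\,C^L_{\delta\delta'} .
\end{equation}
Thus $H^L_M$ equals $t^{L*}_M$ times the result of applying Eq.~(\ref{eq:even}) to both daughter indices of $F_{ab}C^L_{\delta\delta'}F^*_{a'b'}$. This gives four terms with the same $\mu$. By Eqs.~(\ref{eq:C}) and (\ref{eq:parity}), reflecting both daughters turns a term into $(-1)^L$ times its complex conjugate. The four terms therefore combine in pairs:
\begin{equation}
\begin{aligned}
H^L_M&=\omega_L\,t^{L*}_M\,g^L,\\
g^L(ab;a'b')&=\tfrac12\,C^L_{\delta\delta'}\,[F_{ab},F_{a'b'}]_L
+\tfrac12(-1)^{b-b'}C^L_{a-b',\,a'-b}\,[F_{a,-b'},F_{a',-b}]_L .
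\end{aligned}
\label{eq:master}
\end{equation}
For even $L$, $\omega_L=1$ and $[u,v]_L=\re(uv^*)$. For odd $L$, $\omega_L=i$ and $[u,v]_L=\im(uv^*)$. The two terms are equal if $b'=-b$, and by the same two symmetries also if $a'=-a$:
\begin{equation}
g^L(ab;a'b')=C^L_{\delta\delta'}\,[F_{ab},F_{a'b'}]_L\qquad\text{if } a+a'=0\ \text{ or }\ b+b'=0 .
\label{eq:single}
\end{equation}

The distribution $W$ is a linear combination of the moments (\ref{eq:master}) with fixed angular functions. It is therefore unchanged by a common phase of the amplitudes and by the time reversal
\begin{equation}
(\rho,F)\to(\tilde\rho,F^*).
\label{eq:TR}
\end{equation}
We call $F$ \emph{nondegenerate} if every amplitude that is not forced to vanish is nonzero, and no two unrelated nonzero amplitudes have a real ratio. This excludes only a set of measure zero.

Our main result is the following. \emph{Let $J\geq1$, let $\rho$ be any SDM with $d_2>0$, and let $F$ be nondegenerate. Let $(J',\eta_R',\rho',F')$ be any parameter set, degenerate or not, that gives the same $W$. Then:}
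\begin{enumerate}
\item[(a)] \emph{$\eta_R'=\eta_R$. Also $J'=J$, unless $\{J,J'\}=\{1,2\}$ and both $F$ and $F'$ vanish outside the sectors $\pm1$.}
\item[(b)] \emph{If $J'=J$, the even-rank multipoles agree, and $F'=e^{i\chi}F$ or $F'=e^{i\chi}F^*$.}
\item[(c)] \emph{If $J'=J$ and there are at least two unrelated nonzero amplitudes, then $(\rho',F')$ is either $(\rho,e^{i\chi}F)$ or $(\tilde\rho,e^{i\chi}F^*)$. In particular, every $d_L$ is determined.}
\item[(d)] \emph{For a vector and a spinless daughter, and for two identical vectors, nondegeneracy can be replaced by $F_{10}\neq0$ in (a) and (b). The conclusion of (c) then holds if some ratio $F_{ab}/F_{10}$ is not real. Otherwise $W$ does not depend on the odd-rank multipoles.}
\end{enumerate}
For parity-conserving production, (c) says that $\re\rho$ is unique and $\im\rho$ is unique up to one overall sign. The general case is proved first, and the vector channels are then solved explicitly.

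\section{Decays of $J\to s_1\,s_2$}

A quantity is called known below when it must take the same value for both parameter sets. The moments are inverted in the order: spin and parity, even ranks of $\rho$, amplitudes, odd ranks of $\rho$.

Some Clebsch--Gordan coefficients are needed first. Put $K=J(J+1)$, $N=\sqrt{K(4K-3)}$ and $c_m=\sqrt{K-m(m+1)}$. The rank-2 operators $T^2_0$, $T^2_1$, $T^2_2$ are $(3J_z^2-K)/N$, $-\sqrt{3/2}\,\{J_+,J_z\}/N$ and $\sqrt{3/2}\,J_+^2/N$, so that
\begin{equation}
C^2_{nn}=\frac{3n^2-K}{N},\quad
C^2_{n,n-1}=-\sqrt{\frac32}\,\frac{(2n-1)c_{n-1}}{N},\quad
C^2_{n,n-2}=\sqrt{\frac32}\,\frac{c_{n-1}c_{n-2}}{N}.
\label{eq:C2}
\end{equation}
The last two are nonzero for $1\leq n\leq J$. For every $L\leq 2J$ one has
\begin{equation}
\begin{aligned}
&C^L_{00}\neq0\ \ (L\text{ even}), &\quad &C^L_{1\bar1}\neq0\ \ (L\geq2\text{ even}),\\
&C^L_{10}\neq0,\ \ C^L_{11}\neq0\ \ (L\text{ odd}), &\quad &C^L_{2\bar1}\neq0\ \ (L\geq3\text{ odd}).
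\end{aligned}
\label{eq:nonzero}
\end{equation}
To see this, take matrix elements of $\sum_k[J_k,[J_k,T^L_\mu]]=L(L+1)T^L_\mu$:
\begin{equation}
\left[2K-2mm'-L(L+1)\right]C^L_{mm'}=c_{m-1}c_{m'-1}\,C^L_{m-1,m'-1}+c_mc_{m'}\,C^L_{m+1,m'+1}.
\label{eq:rec}
\end{equation}
If two consecutive elements of a diagonal vanished, this recursion would give $T^L_\mu=0$, which is false for $|\mu|\leq L\leq2J$. For $m+m'=1$, the two elements in Eq.~(\ref{eq:C}) are consecutive and equal up to a sign, so they are nonzero. For odd $L$, Eq.~(\ref{eq:C}) gives $C^L_{00}=0$, and hence $C^L_{11}\neq0$. For even $L$ and $m'=-m$, the two terms on the right of Eq.~(\ref{eq:rec}) are equal, so a zero of $C^L_{m,-m}$ would spread to its neighbors and then to the whole diagonal. This proves Eq.~(\ref{eq:nonzero}).

\medskip\noindent\emph{Spin and parity.}
Write $H^0$ for $H^0_0$. By Eq.~(\ref{eq:single}),
\begin{equation}
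H^0(10;10)=|F_{10}|^2,\qquad H^L_M(10;\bar10)=\eta\,t^{L*}_M\,C^L_{1\bar1}\,|F_{10}|^2\quad(L\geq2\text{ even}).
\label{eq:calib}
\end{equation}
Since $d_2>0$ and $F_{10}\neq0$, there is an $M$ with $H^2_M(10;\bar10)\neq0$. This excludes $J'=0$, and Eq.~(\ref{eq:C2}) gives a ratio test of the type used in Ref.~\cite{Chung},
\begin{equation}
\sqrt{\frac32}\;\frac{H^2_M(10;10)}{H^2_M(10;\bar10)}=\eta\left(\frac{3}{J(J+1)}-1\right).
\label{eq:spin}
\end{equation}
The bracket equals $1/2$ for $J=1$ and $-1/2$ for $J=2$, and decreases strictly with $J$. Either $(J',\eta')=(J,\eta)$, or $\{J,J'\}=\{1,2\}$ and $\eta'=-\eta$. In both cases $\eta_R'=\eta_R$ by Eq.~(\ref{eq:parity}).

In the second case, $H^0(a,-a;-a,a)=\eta|F_{a,-a}|^2=\eta'|F'_{a,-a}|^2$ forces sector 0 to vanish in both sets. The spin-1 set then has no even sector. Its moments $H^0(ab;ab)=\frac12(|F_{ab}|^2+|F_{a,-b}|^2)$ vanish for $a+b=2$, so sector 2 of the spin-2 set vanishes too. This proves (a).

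The exception does occur. Given a spin-1 set confined to the sectors $\pm1$, take $J'=2$ and
\begin{equation}
F'_{ab}=(a+b)F_{ab},\qquad t'^1_M=\sqrt3\,t^1_M,\qquad t'^2_M=-\sqrt{7/5}\;t^2_M,\qquad t'^3_M=t'^4_M=0 .
\end{equation}
Eq.~(\ref{eq:C2}) and $C^1_{11}=1/\sqrt K$ show that the products $t^{L*}_MF_{ab}C^L_{\delta\delta'}F^*_{a'b'}$ agree, and $\rho'$ is positive if the polarization is weak enough. A spin-2 resonance with $d_4>0$ is always recognized, because then $H^4_M(10;\bar10)\neq0$ for some $M$.

\medskip\noindent\emph{Even ranks.}
From now on $J'=J$. Eqs.~(\ref{eq:nonzero}) and (\ref{eq:calib}) give
\begin{equation}
t^{L*}_M=\frac{\eta\,H^L_M(10;\bar10)}{C^L_{1\bar1}\,H^0(10;10)}\qquad(L=2,4,\dots,2J).
\label{eq:teven}
\end{equation}
As one $t^2_M$ is nonzero, all the numbers $g^2=H^2_M/t^{2*}_M$ are known, in addition to $g^0=H^0$.

\medskip\noindent\emph{Amplitudes.}
Regard the amplitudes as vectors in a plane, with scalar product $u\cdot v=\re(uv^*)$. The ranks 0 and 2 supply two kinds of products.

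(i) \emph{The product of any two amplitudes in the same sector is known.} For $\delta=\delta'$, let $\sigma=a-b'=a'-b$, $X=F_{ab}\cdot F_{a'b'}$ and $X'=(-1)^{b-b'}F_{a,-b'}\cdot F_{a',-b}$. Then
\begin{equation}
2g^0=X+X',\qquad 2Ng^2=(3\delta^2-K)X+(3\sigma^2-K)X' .
\end{equation}
These equations fix $X$ if $\sigma^2\neq\delta^2$. Otherwise, since $\delta-\sigma=b+b'$ and $\delta+\sigma=a+a'$, Eq.~(\ref{eq:single}) applies and $X=g^0$.

(ii) Let $F_{ab}$ lie in sector $n$, with $1\leq n\leq J$, and let $F_{a'b'}$ lie in sector $\delta'=n-1$, or in sector $\delta'=n-2$ if $n\geq2$. Call the two amplitudes \emph{linked} if $p=a+a'\geq0$ and $q=b+b'\geq0$. \emph{The product of linked amplitudes is known once the products among the sectors $-(n-1),\dots,n-1$ are known.} Indeed, $C^2_{n\delta'}\neq0$. If $p=0$ or $q=0$, Eq.~(\ref{eq:single}) gives the product directly; this is always the case for $n=1$, where $p+q=1$. If $p,q\geq1$, the second term of Eq.~(\ref{eq:master}) involves the sectors
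\begin{equation}
a-b'=n-q=p-\delta',\qquad a'-b=\delta'-q=p-n .
\end{equation}
Both lie strictly between $-n$ and $n$, so this term can be subtracted.

A set of plane vectors is fixed by all its scalar products up to a rotation or reflection, i.e.\ up to a common phase and complex conjugation. Any further vector is fixed by its products with two fixed, non-collinear vectors. This is the trilateration argument familiar from network localization~\cite{Aspnes}. By nondegeneracy, any two unrelated nonzero amplitudes are non-collinear. Negative sectors follow from Eq.~(\ref{eq:parity}), and sectors above $J$ are empty. We begin with the sectors $0$, $1$ and $2$.

For $s_2=0$, the amplitudes $F_{00}$, $F_{10}$, $F_{20}$ are pairwise linked. For identical vectors, the unrelated amplitudes are $F_{00}$, $F_{1\bar1}$, $F_{10}$, $F_{11}$. The first two share a sector, $F_{10}$ is linked to $F_{00}$ and to $F_{\bar11}=\eta F_{1\bar1}$, and $F_{11}$ is linked to the other three. In both cases all products are known, whether or not some amplitudes vanish.

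In all other channels, sector 1 contains two unrelated amplitudes $h=F_{10}$ and $h'$. We take $h'=F_{01}$ for distinct daughters, and $h'=F_{\bar12}$ for identical daughters of spin at least 2. By (i), sector 1 is fixed after one rotation or reflection.

Next, $h$ is linked to $F_{\bar11}$ and $h'$ to $F_{1\bar1}$, so $F_{1\bar1}$ is fixed. If it is zero, the daughters are identical, $J$ is odd, and all of sector 0 vanishes. Otherwise each $F_{-a,a}$ with $0\leq a\leq s_2$ is fixed by its product with $F_{1\bar1}$ and its link to $F_{a,1-a}$.

In sector 2, both $F_{11}$ and, if $s_1\geq2$, $F_{20}$ are linked to $h$ and $h'$, and are therefore fixed. At least one of them is nonzero. Any other $F_{ab}$ of this sector has a known product with it, and is linked to the nonzero amplitude $F_{1+b,-b}$ if $b\leq0$, or $F_{-a,1+a}$ if $a\leq0$. This fixes sector 2.

Now let $3\leq n\leq\min(J,s_1+s_2)$, and suppose that the lower sectors are fixed. Each of the sectors $m=n-1$ and $m=n-2$ contains the amplitude $F_{a',m-a'}$ with $a'=\min(m,s_1)$. Its indices are nonnegative, and unequal for identical daughters, so it is nonzero. Every $F_{ab}$ in sector $n$ with $a,b\geq0$ is linked to both of these amplitudes and is therefore fixed. If sector $n$ also contains an amplitude with a negative index, then $s_1>n$ and $s_2\geq1$. In that case $F_{n0}$ and $F_{n-1,1}$ are nonzero, unrelated and already fixed, and (i) fixes the rest of the sector. Induction on $n$ proves (b).

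\medskip\noindent\emph{Odd ranks.}
For odd $L$, $g^L$ is invariant under a common phase and changes sign under $F\to F^*$. Statement (c) thus follows from $t^{L*}_M=-iH^L_M/g^L$, provided that each odd $L<2J$ has one nonzero $g^L$. If sector 0 does not vanish, then $F_{00}$ or $F_{\bar11}$ is nonzero, and one can use
\begin{equation}
g^L(10;00)=C^L_{10}\im(F_{10}F_{00}^*)\quad\text{or}\quad g^L(10;\bar11)=C^L_{10}\im(F_{10}F_{\bar11}^*).
\label{eq:odd1}
\end{equation}
If sector 0 vanishes, then either $s_2=0$ and $\eta=-1$, or the daughters are identical and $J$ is odd. For identical daughters of spin at least 2, one uses
\begin{equation}
g^L(01;2\bar1)=C^L_{11}\im(F_{01}F_{2\bar1}^*).
\label{eq:odd2}
\end{equation}
In the remaining cases, the second nonzero amplitude required in (c) can be taken as $F_{ab}=F_{20}$ for $s_2=0$, or $F_{ab}=F_{11}$ for identical vectors. Then
\begin{equation}
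g^L(ab;\bar10)=C^L_{2\bar1}\im(F_{ab}F_{\bar10}^*)\quad(L\geq3),
\label{eq:odd3}
\end{equation}
and for $L=1$, where $C^1_{21}=-c_1/\sqrt{2K}\neq0$,
\begin{equation}
\begin{aligned}
g^1(20;10)&=C^1_{21}\im(F_{20}F_{10}^*),\\
g^1(11;10)&=\tfrac12C^1_{21}\im(F_{11}F_{10}^*)-\tfrac12C^1_{10}\im(F_{10}F_{1\bar1}^*).
\end{aligned}
\label{eq:odd4}
\end{equation}
The last term is zero when sector 0 vanishes. In each case the chosen $g^L$ is nonzero by Eq.~(\ref{eq:nonzero}) and nondegeneracy, which proves (c).

For the vector channels in (d) there is no sector above 2, and the arguments for (a) and (b) used only $F_{10}\neq0$. If $F_{00}/F_{10}$ or $F_{1\bar1}/F_{10}$ is not real, Eq.~(\ref{eq:odd1}) gives a nonzero $g^L$ for every odd $L$. If both are real but $F_{11}/F_{10}$ is not, Eqs.~(\ref{eq:odd3}) and (\ref{eq:odd4}) do. If all ratios are real, every odd-rank $g^L$ vanishes by Eq.~(\ref{eq:master}). This proves (d).

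The channels with a single independent amplitude are those with $s_2=0$, $\eta=-1$ and $\min(J,s_1)=1$, and those with identical vectors and $J^P=1^\pm,3^-,5^-,\dots$. In these, $W$ contains no odd ranks, so the hypothesis of (c) cannot be dropped. Nor can the polarization be dispensed with: for $\rho=I/(2J+1)$ only $g^0$ is measured, and it is blind to the phases between sectors of different $|n|$.

\section{Decays of $1^+\to1^-0^-$ and $2^+\to1^-0^-$}

For a vector daughter, put $k=1/(\sqrt{10}\,\kappa_2)$, so that $k=1$ for a lepton pair and $k=-1/2$ for two spinless particles. With $P_2$ the Legendre polynomial in $\cos\theta_i$, Eq.~(\ref{eq:Psi}) becomes
\begin{equation}
\begin{aligned}
\Psi_{00}&=\tfrac13(1-10kP_2), &\qquad \Psi_{11}&=\Psi_{\bar1\bar1}=\tfrac13(1+5kP_2),\\
\Psi_{10}&=-\Psi_{0\bar1}=\tfrac{5k}{\sqrt2}\sin\theta_i\cos\theta_i\,e^{-i\phi_i}, &\qquad
\Psi_{1\bar1}&=\tfrac{5k}{2}\sin^2\theta_i\,e^{-2i\phi_i},
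\end{aligned}
\label{eq:Psivec}
\end{equation}
and $\Psi_{a'a}=\Psi_{aa'}^*$.

For $J^P=1^+$ one has $\eta=+1$, $|F_{10}|^2=H^0(10;10)$ and $|F_{00}|^2=1-2|F_{10}|^2$. The rank-2 moments give
\begin{equation}
t^{2*}_M=\sqrt{\frac53}\,\frac{H^2_M(10;\bar10)}{|F_{10}|^2},\qquad
\re(F_{10}F_{00}^*)=-\sqrt2\,|F_{10}|^2\,\frac{H^2_M(10;00)}{H^2_M(10;\bar10)},
\end{equation}
so that $\im(F_{10}F_{00}^*)$ is known up to its sign. The polarization vector $\boldsymbol{\mathcal P}=\Tr(\rho\boldsymbol J)$ is
\begin{equation}
\boldsymbol{\mathcal P}=\frac{5k\,\big\langle(\bn\cdot\bn_1)\,(\bn\times\bn_1)\big\rangle}{\im(F_{10}F_{00}^*)} .
\label{eq:Pvec}
\end{equation}
Its $z$-component is the imaginary part of Eq.~(\ref{eq:master}) for $H^1_0(10;00)$, with $t^1_0=\mathcal P_z/\sqrt2$, $C^1_{10}=-1/\sqrt2$ and $(\bn\times\bn_1)_z=\sin\theta\sin\theta_1\sin\phi_1$. The other components follow by rotation. The averaged quantity is an axial vector, which explains why no parity violation is needed.

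In terms of the S- and D-wave amplitudes~\cite{Peng}, $F_{10}=G_S/\sqrt3+G_D/\sqrt6$ and $F_{00}=G_S/\sqrt3-\sqrt{2/3}\,G_D$. Hence
\begin{equation}
\im(F_{10}F_{00}^*)=\frac{1}{\sqrt2}\im(G_DG_S^*).
\end{equation}
The distribution is sensitive to $\boldsymbol{\mathcal P}$ exactly when both waves are present with a relative phase different from $0$ and $\pi$. Neither S-wave nor D-wave dominance has to be assumed.

For $J^P=2^+$ one has $\eta=-1$ and a single amplitude, with $|F_{10}|^2=1/2$. Eq.~(\ref{eq:teven}) gives the ranks 2 and 4, while the odd ranks are absent. If $d_4=0$, this decay can be imitated by a $1^+$ resonance with $F_{00}=0$, which is the exception in (a).

\section{Decays of $2^+\to1^-1^-$}

The case of identical vectors applies to the all-charm tetraquarks seen in $J/\psi J/\psi$, for which CMS favors $J^{PC}=2^{++}$~\cite{CMS}. There are four amplitudes, $h=F_{10}$, $u=F_{00}$, $v=F_{1\bar1}$ and $w=F_{11}$, with helicities $(+,0)$, $(0,0)$, $(+,+)$ and $(+,-)$. Assume $d_2>0$ and $h\neq0$, and choose the overall phase so that $h>0$. The rank-0 moments, which are those of the three-angle distribution of Ref.~\cite{Mikhasenko}, give
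\begin{equation}
\begin{gathered}
h^2=H^0(10;10),\qquad |u|^2=H^0(00;00),\qquad |v|^2=H^0(1\bar1;\bar11),\\
|w|^2=2H^0(11;11)-|v|^2,\qquad \re(uv^*)=2H^0(1\bar1;00)+h^2 .
\end{gathered}
\end{equation}
With $C^2_{1\bar1}=\sqrt{3/7}$ and $C^4_{1\bar1}=-\sqrt{20/63}$, the even ranks are
\begin{equation}
t^{2*}_M=\sqrt{\frac73}\,\frac{H^2_M(10;\bar10)}{h^2},\qquad
t^{4*}_M=-\sqrt{\frac{63}{20}}\,\frac{H^4_M(10;\bar10)}{h^2}.
\end{equation}
Let $\gamma=\sqrt{14}\,H^2_M/t^{2*}_M$, for any $M$ with $t^2_M\neq0$. Eqs.~(\ref{eq:master}) and (\ref{eq:C2}) give the remaining five products:
\begin{equation}
\begin{gathered}
h\re u=-\gamma(10;00),\qquad h\re v=-\gamma(10;\bar11),\\
\sqrt6\,h\re w=h\re v-2\gamma(11;10),\\
\re(wv^*)=\tfrac12\gamma(11;1\bar1),\qquad \re(wu^*)=\gamma(11;00)+\sqrt{3/2}\;h^2 .
\end{gathered}
\end{equation}
The real parts of $u$, $v$, $w$ are now known, and so are the squares and pairwise products of their imaginary parts. The latter are thus fixed up to one common sign. If $\im u\neq0$, the values $C^1_{10}=-1/\sqrt2$ and $C^3_{10}=1/\sqrt7$ yield
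\begin{equation}
t^{1*}_M=-\frac{i\sqrt2\,H^1_M(10;00)}{h\im u},\qquad
t^{3*}_M=\frac{i\sqrt7\,H^3_M(10;00)}{h\im u}.
\end{equation}
If $u$ is real but $v$ or $w$ is not, Eqs.~(\ref{eq:odd1}), (\ref{eq:odd3}) and (\ref{eq:odd4}) are used instead. All 24 parameters of the SDM (12 for parity-conserving production) and the six real parameters of the decay then follow from one sample, up to Eq.~(\ref{eq:TR}). For a pure S-wave the amplitudes are relatively real, and only the even ranks are obtained.

The inversion does not use the positivity of $\rho$, but a likelihood fit should impose it on the whole matrix. The conditions $|\rho_{ij}|^2\leq\rho_{ii}\rho_{jj}$ adopted in Ref.~\cite{Peng} are not sufficient. For example, the spin-1 parameterization given there has the eigenvalue $(1-\sqrt5)/4<0$ at $\alpha=\pi/4$, $\beta_1=\beta_2=0$. The parameterization of Chung and Trueman~\cite{ChungTrueman} enforces both positivity and parity conservation.

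\bigskip
In summary, a parity-conserving sequential decay of a boson calibrates its own sensitivity to the spin state. For arbitrary integer spins and nondegenerate amplitudes, a nonzero rank-2 polarization fixes the parity, the spin (with one exception), all helicity amplitudes up to a phase and a conjugation, and the even ranks of the SDM. With two or more independent amplitudes it also fixes the odd ranks, up to one sign. That sign is settled by the sign of any one nontrivial relative phase of the amplitudes. Since the amplitudes do not depend on the production, one kinematic bin with $d_2>0$ calibrates all other bins, and the sign is common to them. These statements concern the exact, acceptance-corrected distribution. The statistical errors grow when $d_2$ or the relative phases are small, and have not been estimated here. Half-integer spins and interfering resonances are not covered.

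\end{document}
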